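# Breaking the $2^k$ Barrier for DAG Partitioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** DAG Partitioning asks to delete arcs of total weight at most $k$ from a directed acyclic graph with $n$ vertices and $m$ arcs so that exactly one sink remains in every weakly connected component. Van Bevern et al. [Discrete Appl. Math. 2017] solved it in $O(2^k(n+m))$ time.

We give a deterministic algorithm with running time $O(1.99^k(n+m))$, for arbitrary positive integer weights and any number of sinks. With two sinks, where the problem is already NP-hard, the base drops to $1.967$.

We also determine the dependence on the treewidth $t$. We improve the known running time $2^{O(t^2)}n$ to $2^{O(t\log t)}n$ and show that this is optimal under the Exponential Time Hypothesis.

## 1. Introduction

To follow quotations through the web, Leskovec et al. [12] arranged their variants in a directed acyclic graph whose arcs point from a phrase to its possible sources. The sinks, that is, the vertices of outdegree zero, are the original phrases. Attributing every phrase to a single original while discarding little evidence is the following problem.

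> **DAG Partitioning**
> *Input:* A directed acyclic graph $G=(V,A)$, positive integer arc weights $\omega$, and a positive integer $k$.
> *Question:* Can one delete arcs of total weight at most $k$ and leave exactly one sink in every weakly connected component?

An arc set whose deletion has this effect is a *partitioning set*.

**Known results.** The problem is NP-hard [12], and it is hard to approximate even with two sinks [1]. The main result of van Bevern et al. [4] is a search tree algorithm with running time $O(2^k(n+m))$. They excluded $2^{o(k)}n^{O(1)}$ time under the Exponential Time Hypothesis (ETH), which leaves open whether the base 2 is necessary. They also gave a $2^{O(t^2)}n$-time algorithm for graphs with a tree decomposition of width $t$. We know of no later improvement of either algorithm.

For the related Multiway Cut problem, Cao et al. [6] lowered the base 2 of Xiao [16] to $1.84$. Its dependence on treewidth is $2^{\Theta(t\log t)}$ under ETH [3, 8]. These algorithms do not apply here, because a minimum multiway cut may create new sinks.

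**Our results.** We solve DAG Partitioning deterministically in $O(1.99^k(n+m))$ time (Theorem 1). Thus the base 2 can be beaten without giving up linear time for fixed $k$. For treewidth, we prove matching upper and lower bounds of the form $2^{\Theta(t\log t)}$ (Theorems 2 and 3).

The search tree of [4] labels each vertex by a sink and branches at *conflicts*, where the out-neighbors of a vertex carry different labels. We inspect the first three places at which a label is used.

- If usually at most one of them is a conflict, then they predict the label. It then pays to postpone the branching.
- If often two of them are conflicts, then one guessed bit can serve both. For this to work, the bits only orient the conflicts, and a minimum cut makes the actual choices.

We use these methods when one label takes part in nearly all conflicts, and we reduce to this case by splitting the set of labels.

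Several ingredients have precedents. Our cut network combines the expansion moves of Boykov et al. [5] with the closure construction of Picard [15]. Guessing information that turns a constrained cut into an ordinary one is also the theme of flow-augmentation [10]. Saving predictable choices is in the spirit of Paturi et al. [14], and splitting the labels resembles divide-and-color [11]. The random order in Section 3.4 is used as in the Caro–Wei bound [2].

**Organization of this paper.** Section 2 translates the problem into a labeling problem on circuits. Section 3 treats the parameter $k$, and Section 4 treats treewidth.

## 2. Preliminaries and basic observations

Logarithms are binary, and components are weakly connected components. We cap all weights at $k+1$ and discard the components of $G$ that have only one sink. After deleting a partitioning set, the component of each remaining sink is incident with a deleted arc. Hence we may assume that there are at most $2k$ sinks.

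A map $X$ from $V$ to the sinks is *valid* if it fixes every sink and every other vertex has an out-neighbor with the same value. Let $S_X$ be the set of arcs whose ends have different values.

**Observation 1.** *If $X$ is valid, then $S_X$ is a partitioning set. Every partitioning set contains $S_X$ for some valid $X$.*

*Proof.* Deleting $S_X$ creates no new sink and leaves $X$ constant on each component. So each component has exactly one sink. Conversely, an inclusion-minimal partitioning set creates no new sinks [4, Observation 1]. Delete it and map every vertex to the sink of its component. ∎

**Circuits.** A *circuit* is an ordered list of *nodes*. The first nodes are *terminals*, also called *labels*. Each further node is a *gate* and has two earlier nodes as its *inputs*. A circuit also has weighted *links*, which are pairs of nodes. Its size is its number of nodes and links.

A *labeling* gives each terminal itself as its label and gives each gate the label of one of its inputs. Its *cost* is the total weight of the links whose ends have different labels. Its *conflicts* are the gates whose inputs have different labels. A labeling is *small* if its cost and its number of conflicts are both at most $k$.

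To *merge* a gate into one of its inputs means to delete the gate and substitute that input for it everywhere. We always merge gates whose inputs coincide. This affects neither costs nor conflicts, and it lets us assume that the two inputs of a gate are distinct.

**Construction 1.** The sinks of $G$ become terminals and the arcs become links. A vertex $v$ with out-neighbors $u_1,\dots,u_d$ becomes a chain of gates $v_1,\dots,v_d=v$. Both inputs of $v_1$ are $u_1$. For $i\ge2$, the inputs of $v_i$ are $v_{i-1}$ and $u_i$.

This takes linear time and yields a circuit of size $N=O(n+m)$.

**Lemma 1.** *Every labeling restricts to a valid map $X$ and has cost $\omega(S_X)$. Every valid map $X$ extends to a labeling with at most $|S_X|$ conflicts.*

*Proof.* The first claim holds because $v_d$ receives the label of some $u_i$.

For the second, let $j$ be the first index with $X(u_j)=X(v)$. Give $v_i$ the label $X(u_i)$ for $i\le j$ and the label $X(v)$ for $i>j$. Charge a conflict $v_i$ to the arc $(v,u_{i-1})$ if $i\le j$, and to the arc $(v,u_i)$ otherwise. The charged arcs are distinct and lie in $S_X$. ∎

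It therefore suffices to find a labeling that is at least as cheap as every small labeling, whenever a small labeling exists.

The *plain search* goes through the gates in order and branches over the two possible labels at each conflict. Cut off after $j$ branchings, it lists all labelings with at most $j$ conflicts in $O(2^jN)$ time. This is essentially the algorithm of [4].

We need one external tool.

**Lemma 2** (Fomin et al. [9]). *Given an $h$-element set and integers $p,q$, one can construct a family of at most $\binom{p+q}{p}2^{o(p+q)}\log h$ subsets with the following property. For all disjoint sets $P,Q$ with $|P|=p$ and $|Q|=q$, some member contains $P$ and avoids $Q$. The construction is deterministic and takes $\binom{p+q}{p}2^{o(p+q)}h\log h$ time.*

## 3. Parameter weight of the partitioning set

**Theorem 1.** *DAG Partitioning can be solved deterministically in $O(1.99^k(n+m))$ time. On graphs with two sinks, it can be solved in $O(1.967^k(n+m))$ time.*

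Section 3.1 disposes of very large circuits. Sections 3.2–3.4 handle labelings in which one label takes part in nearly all conflicts. Section 3.5 completes the proof.

### 3.1. Large circuits in linear time

**Lemma 3.** *A cheapest labeling with at most $k$ conflicts can be found in $O(N)+2^{O(k)}$ time.*

*Proof.* Go through the gates in order and maintain the list of all labelings of the nodes seen so far that have at most $k$ conflicts. The list has at most $2^k$ members.

Call a gate *active* if it is a conflict of some current member. That member is then replaced by its two extensions, or dropped. It corresponds to a node of depth at most $k$ in the plain search tree, and this node never returns to the list. So there are fewer than $2^{k+1}$ active gates.

We store labels only for terminals and active gates, which we call *representatives*. Every other gate points to the representative of its first input, whose label it shares in all current and future members. We also keep a table of the pairs of representatives that agree in all members. This table decides in constant time whether the next gate is active. After each active gate, we rebuild the list and the table in $2^{O(k)}$ time.

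Finally, we sum the link weights for each pair of representatives in one pass over the links. Evaluating all members then takes $2^{O(k)}$ time. ∎

For a suitable constant $C$, Lemma 3 gives linear time whenever $N\ge2^{Ck}$. From now on we assume $\log N=O(k)$, so factors of $\log N$ are absorbed by $2^{o(k)}$.

### 3.2. From orientations to minimum cuts

Fix a terminal and call it $0$. A conflict is *central* if one of its inputs has label $0$, and *peripheral* otherwise.

An *orientation* declares one input of each gate *upper* and the other *lower*. It *fits* a labeling if

- the upper input of each central conflict is the input with nonzero label, and
- the upper input of each peripheral conflict is the input whose label the gate takes.

Gates that are not conflicts may be oriented arbitrarily.

**Lemma 4.** *Suppose that a given orientation fits a small labeling $X$. Then a labeling that is at least as cheap as $X$ can be found in $O(kN)$ time.*

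*Proof.* Let $\alpha(v)$ be the terminal reached from node $v$ by following upper inputs. Call a node set $Z$ *closed* if the terminals it contains are exactly the nonzero ones and
$$b\in Z\ \Rightarrow\ w\in Z\ \Rightarrow\ a\in Z$$
for every gate $w$ with upper input $a$ and lower input $b$. Note that $\alpha$ is nonzero on a closed set.

Let $X_Z$ equal $\alpha$ on $Z$ and $0$ elsewhere. This is a labeling, since a gate in $Z$ agrees with its upper input and a gate outside $Z$ agrees with its lower input.

Our labeling $X$ has this form. Indeed, consider a gate $w$ with inputs $a$ and $b$ as above. If $X(w)\ne0$, then $X(a)=X(w)$ because the orientation fits. If $X(b)\ne0$, then $w$ is not a central conflict, so $X(w)\ne0$. Thus $Z=\{v:X(v)\ne0\}$ is closed, and $X=X_Z$.

A link $uv$ contributes to the cost of $X_Z$ as follows.

- If $\alpha(u)=\alpha(v)$, it contributes when exactly one of its ends is in $Z$. Represent it by the arcs $(u,v)$ and $(v,u)$.
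- Otherwise, it contributes when at least one of its ends is in $Z$. Represent it by the arcs $(u,0)$ and $(v,u)$.

Give these arcs the weight of the link as their capacity. Add arcs $(b,w)$ and $(w,a)$ of infinite capacity for each gate, and join a new source to every nonzero terminal with infinite capacity.

The finite cuts between the source and $0$ correspond to the closed sets $Z$, and their capacities are the costs of the labelings $X_Z$. The minimum is at most $k$, so at most $k$ augmenting paths suffice to find it. ∎

We abandon an orientation as soon as the flow exceeds $k$. It remains to produce a short list of orientations of which one fits.

A *use* of a node is a gate that has it as an input. The first three uses of a node are *early*.

**Lemma 5.** *In linear time, the nodes can be colored with six colors so that*

1. *every node differs in color from its early uses, and*
2. *if a gate is an early use of both its inputs, then these inputs differ in color.*

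*Proof.* Color the nodes greedily in order. Each node must differ from at most two earlier nodes by (1) and from at most three by (2). ∎

Fix such a coloring. A node is *doubled* in a labeling if at least two of its early uses are conflicts. A labeling has *type* $(s,e,D)$ if it has $s$ central conflicts, $e$ peripheral conflicts, and $D$ doubled nodes. We only consider types with $s+e\le k$. Since each conflict has two inputs, $D\le k$.

### 3.3. Few doubled nodes: postponing decisions

**Lemma 6.** *Given $(s,e,D)$, one can list in time*
$$2^{s+e-0.0438s+0.2642D+o(k)}N$$
*a set of orientations that contains a fitting one for every labeling of type $(s,e,D)$.*

We run the following search for each of the six color classes $I$.

**Procedure 1.** Go through the gates in order. Every node handled so far is either *labelled* or *open*. An open node is a gate in $I$ with two *candidate* labels, and at most two of its uses have been handled. The next gate $w$ is handled by one of two rules.

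*Rule 1: both inputs are labelled.* If their labels agree, give this label to $w$. If they differ, one of them is $0$, and $w\in I$, then open $w$ with these two labels as its candidates. In all other cases, branch over the two labels for $w$.

*Rule 2: an input $v$ is open.* Then $w$ is an early use of $v$. By Lemma 5, $w\notin I$ and the other input of $w$ is labelled, say by $y$. Branch into the following cases.

- For each candidate $x\ne y$ of $v$, give label $x$ to both $v$ and $w$.
- Give label $y$ to $w$. If $w$ is the third use of $v$, branch further over the two candidates for the label of $v$. Otherwise, $v$ stays open.

At the end, output an orientation. A conflict with two labelled inputs is oriented as fitting requires. This is possible because peripheral conflicts are never open. If a gate has an open input $v$, then the gate and its other input carry the same label $y$. Make $v$ upper if $y=0$ and lower otherwise. Orient all remaining gates arbitrarily.

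*Proof of Lemma 6.* Each labeling $X$ determines a path in the search tree on which all assigned labels agree with $X$. The orientation output at the end of this path fits $X$, whichever candidates $X$ gives to the gates that remain open.

We assign probabilities to the branches and explore only sufficiently probable paths. The two branches of Rule 1 get probability $1/2$ each.

For Rule 2, put
$$u_0=1,\qquad u_1=\tfrac12,\qquad u_2=\tfrac1{12},\qquad u_3=\tfrac1{24}.$$
For an open gate $v$ with candidate $x$, let $d_x$ count the uses of $v$ so far, including the current one, whose other input has a label different from $x$. A branch that gives label $x$ to $v$ is an *exit* of $v$ and has *weight* $u_{d_x}$.

**Claim.** *For every sequence of labels that $v$ may see at its early uses, the exits offered to $v$ have total weight at most $5/3$. If $v$ has fewer than three uses, this remains true after adding $\max_x u_{d_x}$.*

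To see this, consider the final values $d_x$. If $v$ has at least three uses, the exits with label $x$ have total weight
$$u_1+\dots+u_{d_x}+u_{d_x}=\begin{cases}1&\text{if }d_x\le1,\\ 2/3&\text{if }d_x\in\{2,3\}.\end{cases}$$
Each of the three labels seen differs from at least one candidate. So $d_x\ge2$ for some candidate $x$, and the total is at most $5/3$.

If $v$ has fewer than three uses, the quantity to be bounded is the sum of the displayed expression over both candidates, minus $\min_xu_{d_x}$. This is at most $5/3$ if some $d_x$ equals 2, and at most $2-1/2$ otherwise. The claim follows.

Give each newly opened gate a *credit* $\rho=5/3$. In Rule 2, an exit of weight $u$ gets probability $u/\rho$. Staying open gets probability $\rho'/\rho$, where $\rho'$ is $\rho$ minus the weights of the exits offered in this step. The new credit is then $\rho'$. By the claim, credits stay positive and the probabilities in each step sum to at most 1.

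Now follow the path of a labeling $X$ of type $(s,e,D)$. Let $v$ be a gate opened on this path, and let $d$ be the number of conflicts among the uses handled while $v$ is open. Then $d=d_{X(v)}$.

The probabilities of the steps for $v$ telescope. Their product is $\frac35u_d$ if $v$ takes an exit. By the claim, it is at least $\frac35u_d$ if $v$ stays open to the end. Moreover,
$$\tfrac35u_d=\tfrac65\cdot2^{-(d+1)}\quad\text{for }d\le1,\qquad \tfrac35u_d=\tfrac13\cdot\tfrac65\cdot2^{-(d+1)}\quad\text{for }d\ge2,$$
and in the second case $v$ is doubled.

Every conflict is treated in exactly one way: it is branched on in Rule 1, it is opened, or it is handled by Rule 2 for a unique open input. The opened gates are precisely the central conflicts in $I$. If $I$ contains $s_I$ central conflicts and $D_I$ doubled nodes, the path therefore has probability at least
$$2^{-(s+e)}\,(6/5)^{s_I}\,3^{-D_I}.$$
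Averaging the logarithm over the six color classes, some class gives probability at least $2^{-\tau}$, where
$$\tau=\lceil s+e-0.0438s+0.2642D\rceil.$$
Here we used $\frac16\log\frac65>0.0438$ and $\frac16\log3<0.2642$.

We explore only the search tree nodes of probability at least $2^{-\tau}$. They form a subtree with at most $2^\tau$ leaves, and each of its paths takes $O(N)$ steps. The step probabilities come from a fixed finite set of rationals, so all numbers involved have $O(k)$ bits. ∎

### 3.4. Many doubled nodes: sharing guesses

**Lemma 7.** *Given $(s,e,D)$, put $\Gamma=D/3$ if $e=0$ and $\Gamma=0.22D-1.5e$ otherwise. In time $2^{s+e-\Gamma+o(k)}N$, one can list a set of orientations that contains a fitting one for every labeling of type $(s,e,D)$.*

*Proof.* The *key* of an input $z$ at a gate $w$ is the color of $z$ if $w$ is an early use of $z$. Otherwise it is a seventh symbol $*$. By Lemma 5, the two keys at a gate differ unless both are $*$.

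Fix a linear order of the seven keys. A gate *reads* its input $z$ if it is an early use of $z$ and the key of $z$ is the larger of its two keys.

Give every node a *public bit*, and give every gate a *private bit* and a *flip bit*. These bits define an orientation:

- A gate that reads $z$ makes $z$ upper exactly when its flip bit differs from the public bit of $z$.
- A gate that reads no input makes its first input upper exactly when its private bit is 1.

Let $X$ be a labeling of type $(s,e,D)$. Let $r_z$ be the number of its conflicts that read $z$, and put
$$S=\sum_z\max\{r_z-1,0\}.$$
Call a conflict *sharing* if it reads a node $z$ with $r_z\ge2$. The number $M$ of sharing conflicts is at most $2S$. Let $P$ be the set of sharing conflicts that are peripheral and do not take the label of the node they read. Put $p=|P|$.

Suppose that the flip bits are 1 on $P$ and 0 on all other sharing conflicts. For each node $z$ with $r_z\ge2$, set its public bit to 1 if $X(z)\ne0$ and to 0 otherwise. Then every sharing conflict is oriented correctly.

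Each remaining conflict depends on a public or private bit on which no other conflict depends. Whatever its flip bit is, one value of that bit orients it correctly.

Thus we obtain a fitting orientation by first prescribing $M$ flip bits, of which $p$ are ones, and then prescribing $s+e-S$ public and private bits. We guess $S$, $M$, $p$, and the number of ones among the latter bits. Combining two families from Lemma 2 gives at most
$$\binom Mp\,2^{s+e-S+o(k)}$$
orientations, one of which fits $X$.

It remains to find an order of the keys with $S-\log\binom Mp\ge\Gamma$. Choose the order uniformly at random. Two given early uses of $z$ both read $z$ if the color of $z$ is the largest of at most three keys. This has probability at least $1/3$, so $\mathbb E[S]\ge D/3$. A gate reads a given input with probability at most $1/2$, so $\mathbb E[p]\le e/2$.

If $e=0$, then $p=0$, and we are done. In general, the inequality $\binom Mp(1/9)^p(8/9)^{M-p}\le1$ gives
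$$\log\binom Mp\le3p+M\log\tfrac98\le3p+0.34S.$$
Hence
$$\mathbb E\Big[S-\log\binom Mp\Big]\ge0.66\cdot\frac D3-3\cdot\frac e2=0.22D-1.5e.$$
The algorithm tries all $7!$ orders and all guesses that satisfy $S-\log\binom Mp\ge\Gamma$. ∎

Together, the two methods cover every value of $D$.

**Lemma 8.** *Given $s$ and $e$, put $g=0.0244s$ if $e=0$ and $g=0.0199s-0.82e$ otherwise. Suppose that there is a small labeling with $s$ central and $e$ peripheral conflicts. Then a labeling that is at least as cheap can be found in time $2^{s+e-g+o(k)}N$.*

*Proof.* For each $D\le k$, use the faster of Lemmas 6 and 7, and apply Lemma 4 to every orientation listed. It suffices to check that Lemma 6 saves at least $g$ in the exponent whenever $\Gamma<g$.

If $e=0$, then $\Gamma<g$ means $D<0.0732s$, and so
$$0.0438s-0.2642D\ge0.0244s.$$
Otherwise, $\Gamma<g$ means $D<(0.0199s+0.68e)/0.22$, and so
$$0.0438s-0.2642D\ge0.0199s-0.82e.\qquad∎$$

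### 3.5. Splitting the set of labels

Number the labels $1,\dots,r$, where $r\le2k$. Call a set of labels *simple* if it is a union of at most two intervals. There are $O(k^4)$ simple sets. Put $\delta=0.0073$.

**Lemma 9.** *Give the edges of the complete graph on $\{1,\dots,r\}$ nonnegative weights that sum to 1. Let $c(U)$ be the weight of the edges inside $U$, and let $\overline U$ be the complement of $U$. Then one of the following holds.*

1. *Some simple set $U$ has $c(U)\ge\delta$ and $c(\overline U)\ge\delta$.*
2. *Some edge has weight at least $0.3$.*
3. *Some label $x$ has weighted degree $\deg(x)>1-2\delta$.*

*Proof.* Suppose that none of them holds. Fix a label $x$ and scan the other labels in increasing order. Cut off a block whenever the edges from $x$ into it reach total weight $\delta$. Let $B_1,\dots,B_\ell$ be the completed blocks.

Each set $B_i\cup\{x\}$ is simple and has $c(B_i\cup\{x\})\ge\delta$. So the edges disjoint from it weigh less than $\delta$. An edge not incident with $x$ is disjoint from at least $\ell-2$ of these sets. For $\ell\ge3$, this gives
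$$(\ell-2)(1-\deg(x))<\ell\delta.$$
If $\ell\ge4$, then (3) holds. If $\ell=3$, then $\deg(x)>1-3\delta$. But also $\deg(x)<3(0.3+\delta)+\delta$, which is impossible because $0.9+7\delta<1$.

Therefore $\ell\le2$. Removing the edge to the last label of each block shows:

$(*)$ *Apart from at most two edges, the edges at any label have total weight less than $3\delta$. Any incident edge of weight at least $\delta$ is one of these two.*

Suppose that some edge $xy$ has weight at least $\delta$. Then the edges disjoint from $\{x,y\}$ weigh less than $\delta$. By $(*)$, the total weight is less than $\delta+3\cdot0.3+6\delta<1$, a contradiction.

So all edges weigh less than $\delta$, and by $(*)$ all degrees are less than $5\delta$. Scan the labels and cut off an interval whenever its degree sum reaches $1/4$. Including the remainder, we get at most nine intervals, each with degree sum less than $1/4+5\delta$.

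Every edge lies in a union of two of these intervals. So some such union $U$ has $c(U)\ge1/36>\delta$. Moreover, $c(\overline U)>1-2(1/4+5\delta)>\delta$. Thus (1) holds, a contradiction. ∎

To *split along* a set $U$ of labels, run the plain search, but record for each node only whether its label lies in $U$. Branch only at gates whose inputs lie on different sides, and merge such a gate into the chosen input. Allowing $j$ branchings gives at most $2^j$ outcomes in $O(2^jN)$ time.

Each outcome consists of two circuits, with terminal sets $U$ and $\overline U$. They are joined only by links, and these links contribute to the cost of every labeling. Hence the two circuits can be solved separately.

*Proof of Theorem 1.* Let $X$ be a small labeling with $\kappa\le k$ conflicts. If $\kappa=0$, the plain search finds it in linear time. Otherwise, give the edge $xy$ as its weight the fraction of the conflicts whose inputs are labelled $x$ and $y$, and apply Lemma 9.

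For a set $U$ of labels, write
$$\kappa_1=c(U)\kappa,\qquad \kappa_2=c(\overline U)\kappa,\qquad j=\kappa-\kappa_1-\kappa_2.$$
Splitting along $U$ with $j$ branchings has an outcome that agrees with $X$. On its two circuits, $X$ induces small labelings with $\kappa_1$ and $\kappa_2$ conflicts.

*Case 1.* Split along the set $U$ from Lemma 9 and run the plain search on both circuits. This takes time
$$O\big(2^j(2^{\kappa_1}+2^{\kappa_2})N\big)=O\big(2^{(1-\delta)\kappa}N\big).$$

*Case 2.* Let $U$ consist of the two ends of the heavy edge, so that $\kappa_1\ge0.3\kappa$, and split along $U$. The first circuit has only two labels and hence no peripheral conflicts. Apply Lemma 8 to it, and apply the plain search to the second circuit. This takes time
$$2^{j+o(k)}\big(2^{\kappa_1-0.0244\kappa_1}+2^{\kappa_2}\big)N\le2^{(1-\delta)\kappa+o(k)}N,$$
because $0.0244\cdot0.3>\delta$ and $j+\kappa_2\le0.7\kappa$.

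*Case 3.* Apply Lemma 8 to the whole circuit, with $x$ in the role of $0$. Here $s>(1-2\delta)\kappa$ and $e<2\delta\kappa$. The saving in the exponent is therefore at least
$$0.0199(1-2\delta)\kappa-0.82\cdot2\delta\kappa>0.0076\kappa>\delta\kappa.$$

The algorithm tries all choices of the case, of $U$ or $x$, and of the numbers of conflicts that satisfy the inequalities of that case. There are $k^{O(1)}$ choices, and each trial obeys the stated time bound whether or not the choice is correct. The cheapest labeling found costs at most as much as $X$.

Since $2^{1-\delta}<1.99$, the total time is $O(1.99^kN)$. With two sinks, Lemma 8 applies directly with $e=0$, and $2^{1-0.0244}<1.967$. ∎

## 4. Parameter treewidth

Treewidth and pathwidth refer to the underlying undirected graph. We use the standard terminology of [7].

### 4.1. A faster dynamic program

**Theorem 2.** *Given a tree decomposition of width $t$ with $O(n)$ bags, DAG Partitioning can be solved in $2^{O(t\log t)}n$ time.*

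*Proof.* Call a partition of $V$ *good* if every class contains at most one sink and every non-sink has an out-neighbor in its own class. By acyclicity, every class of a good partition contains a sink that all its vertices reach within the class. So good partitions correspond to valid maps, and their classes are connected. By Observation 1, we seek a good partition that minimizes the weight of the arcs between classes.

Use a nice tree decomposition with $O(tn)$ nodes in which every arc is introduced exactly once [7]. A *partial solution* at a node partitions the vertices introduced so far, subject to two conditions:

- Every class contains at most one forgotten sink.
- Every forgotten non-sink is *supported*, that is, it has an introduced outgoing arc into its own class.

The *state* of a partial solution consists of the partition it induces on the bag, a mark on each block whose class contains a forgotten sink, and the set of supported bag vertices. For each state, we store the least weight of introduced arcs between classes that the following transitions produce. Leaves have the empty state with value 0.

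- *Introduce a vertex.* Add it, unsupported, to an existing block or as a new unmarked block.
- *Introduce an arc $(u,v)$.* If $u$ and $v$ are in the same block, record $u$ as supported. Otherwise, add $\omega(u,v)$.
- *Forget a vertex.* A non-sink must be supported. For a sink, its block must be unmarked and becomes marked. Then remove the vertex, and drop its block if it becomes empty.
- *Join.* Combine states that have the same partition and no block marked in both. Unite the marks, unite the supported sets, and add the values.

By induction, every stored value is attained by a partial solution with the recorded state. Conversely, the transitions produce the restrictions of every good partition, because a connected class that meets both sides of a bag also meets the bag. So the value at the empty root bag is the optimum.

Each node has at most $(t+1)^{t+1}4^{t+1}$ states, and a join considers all pairs of states. This gives the claimed running time. ∎

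### 4.2. A matching lower bound

**Theorem 3.** *Unless ETH fails, DAG Partitioning has no $2^{o(t\log t)}n^{O(1)}$-time algorithm. This holds even for unit weights and when a path decomposition of width $t$ is given.*

We reduce from $q\times q$ Clique. Given a graph on the vertex set $[q]\times[q]$, this problem asks for a clique of the form $\{(i,a_i):i\in[q]\}$. Under ETH, it has no $2^{o(q\log q)}$-time algorithm [13].

**Construction 2.** All arcs have weight one. Create sinks $s_0,\dots,s_q$ and vertices $x_1,\dots,x_q$. Each $x_i$ has arcs to $s_1,\dots,s_q$. For every nonadjacent pair $(i,a),(j,b)$ with $i<j$, add a gadget of six vertices:

- $y$ has arcs to $x_i$ and $s_0$, and $y'$ has arcs to all sinks except $s_a$;
- $z$ has arcs to $x_j$ and $s_0$, and $z'$ has arcs to all sinks except $s_b$;
- $v$ has arcs to $y$ and $z$, and $v'$ has arcs to all sinks except $s_0$.

Let $k$ be the number of arcs created so far. For each of the pairs $\{y,y'\}$, $\{z,z'\}$, and $\{v,v'\}$ in each gadget, add a new source. Join it to each member of the pair by $k+1$ directed paths of length two with new middle vertices.

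*Proof of Theorem 3.* By Observation 1, the instance is a yes-instance exactly when some valid map $X$ satisfies
$$X(y)=X(y'),\qquad X(z)=X(z'),\qquad X(v)=X(v')$$
in every gadget.

Suppose that these equations hold in a gadget. Then $X(v)\ne s_0$, so at least one of $X(y)$ and $X(z)$ differs from $s_0$. If $X(y)\ne s_0$, then $X(x_i)=X(y)=X(y')\ne s_a$. Likewise, $X(z)\ne s_0$ implies $X(x_j)\ne s_b$.

Conversely, if $X(x_i)\ne s_a$, we can map $y,y',v,v'$ to $X(x_i)$ and map $z,z'$ to $s_0$. The case $X(x_j)\ne s_b$ is symmetric.

Thus a gadget forbids precisely the combination $X(x_i)=s_a$ and $X(x_j)=s_b$. The instance is therefore a yes-instance exactly when the desired clique exists.

The graph has size $q^{O(1)}$. To obtain a path decomposition, put all sinks and all $x_i$ into every bag. Then go through the gadgets, adding the six vertices and three sources of the current gadget and one middle vertex at a time. The width is at most $2q+10$, which proves the theorem. ∎

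## 5. Outlook

Theorems 2 and 3 settle the dependence on treewidth up to the constant in the exponent. For the parameter $k$, Theorem 1 shows that the base 2 is not optimal, but we have not determined the best base. The only lower bound we know is the exclusion of $2^{o(k)}n^{O(1)}$ time in [4], and we do not expect $1.99$ to be the final answer. A natural next step is to reach the two-sink base for any number of sinks.

Our algorithm is of theoretical interest, and it uses exponential space in Lemmas 2 and 3. It would be interesting to beat the base 2 by an algorithm as simple and as economical in memory as the search tree of [4].
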